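\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\LD}{LD}

\begin{document}

\title[A short proof that $\eps$-approximability implies UR]{A Short Proof that $\eps$-Approximability in $L^p$ Implies Uniform Rectifiability}
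\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz and Tapiola proved that the ADR boundary of a corkscrew open set in $\ree$, $n\ge2$, is uniformly rectifiable whenever harmonic functions are $\eps$-approximable in $L^p$ for some $p>n/(n-1)$. We give a short proof of their theorem. It uses only classical potential theory and the David--Semmes criterion of approximation by unions of planes. No corona decomposition, singular integral or randomization is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the following theorem of Bortz and Tapiola.

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]\label{main.thm}
Let $n\ge2$ and $p>n/(n-1)$, and let $\om\subset\ree$ be an open set that satisfies the corkscrew condition and has an $n$-dimensional ADR boundary. Assume that there are constants $C_p$ and $C_\eps$, $0<\eps<1$, with the following property: for each harmonic function $u$ in $\om$ and each $\eps\in(0,1)$, some $\varphi\in BV_{\rm loc}(\om)$ satisfies
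\begin{equation}\label{hyp.eq}
\begin{cases}
\|N_*(u-\varphi)\|_{L^p(\pom,\sigma)}\le \eps\, C_p\|N_*u\|_{L^p(\pom,\sigma)},\\
\|\C(\nabla\varphi)\|_{L^p(\pom,\sigma)}\le C_\eps C_p\|N_*u\|_{L^p(\pom,\sigma)}.
\end{cases}
\end{equation}
Then $\pom$ is uniformly rectifiable.
\end{theorem}

Here $N_*$ is the non-tangential maximal operator (Definition \ref{nt.def}) and
\[
\C(\nabla\varphi)(x):=\sup_{r>0}\frac1{r^n}\iint_{B(x,r)\cap\om}|\nabla\varphi|\,dY,
\]
where the integral stands for the total variation of $\varphi$.

We call a boundary cube $A$-flat if some hyperplane passes near it and stays near $\pom$ throughout a ball $A$ times larger than the cube (Definition \ref{flat.def}). What we prove is the following.

\begin{theorem}\label{flat.thm}
Under the assumptions of Theorem \ref{main.thm}, for every $A\ge2$ the cubes that are not $A$-flat form a Carleson family.
\end{theorem}

After a change of scale, this is the condition of bilateral approximation by unions of planes (BAUP) of David and Semmes \cite{DS}. Hence Theorem \ref{flat.thm} implies Theorem \ref{main.thm}; see Lemma \ref{baup.lem}.

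Let us describe the earlier work. The study of $\eps$-approximability goes back to Varopoulos \cite{V}, Garnett \cite{G} and Dahlberg \cite{D}, and the $L^p$ version is due to Hyt\"onen and Ros\'en \cite{HR}. Uniform rectifiability implies the $L^\infty$ version by \cite{HMM} and the $L^p$ version by \cite{HT}. The converse in $L^\infty$ is a theorem of Garnett, Mourgoglou and Tolsa \cite{GMT}, on which \cite{BT} builds.

These converses are proved in two stages. First, one builds a corona decomposition for harmonic measure. In \cite{BT} this requires an oscillating function for each low density cube, and the functions are combined through Khintchine's inequality. Second, one shows that the corona decomposition implies uniform rectifiability. In \cite{GMT}, and hence in \cite{BT}, this is done with $Tb$ theorems for suppressed kernels and the Riesz transform theorem of Nazarov, Tolsa and Volberg \cite{NTV}. One may use instead the Alt--Caffarelli--Friedman formula \cite{AGMT}, or the weak half-space approximation of Hofmann, Le, Martell and Nystr\"om \cite{HLMN}, as in \cite[Section 5]{CHM}; see also \cite{Az}. The recent parabolic and Heisenberg analogues \cite{BHHW,CD} also pass through a corona decomposition and half-space approximation.

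Our proof is shorter for three reasons.
\begin{enumerate}
\item In a given cube, we apply \eqref{hyp.eq} to one function, the harmonic measure of an explicit set. It oscillates by $1/2$ near all the low density cubes at once.
\item We do not build a corona decomposition. The points where the approximation is poor, or where harmonic measure has high density, are discarded together in one application of the John--Nirenberg lemma.
\item We find the hyperplanes as level sets of first order Taylor polynomials of the Green function, by following line segments. The analysis of Whitney regions in \cite[Section 5]{HLMN} is not needed, nor is the passage from half-spaces to BAUP in \cite[Section 6]{HLMN}.
\end{enumerate}
The only deep result we quote is the purely geometric BAUP theorem, which is also the last step in both \cite{NTV} and \cite{HLMN}.

Several ideas are borrowed. The low density cubes and their disjoint remainders come from \cite{GMT} (see also \cite{G2}), and the pair of points at which we measure oscillation comes from \cite{BT}. Testing with the harmonic measure of a single set is in the spirit of \cite{KKPT}. The idea of integrating by parts to show that the Green function is nearly affine at most scales, and of deducing flatness from this, is due to Lewis and Vogel \cite{LV}, and was developed in \cite{HLMN}. Section \ref{green.sec} is a streamlined form of that argument.

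\section{Preliminaries and Definitions}

We write $E:=\pom$, $\sigma:=H^n|_E$, $\delta(X):=\dist(X,E)$ for $X\in\ree$, and $\Delta(x,r):=B(x,r)\cap E$ for $x\in E$. Balls are open.

\begin{definition}[ADR, UR, corkscrews]
The set $E$ is \emph{ADR} if $\sigma(\Delta(x,r))\approx r^n$ for all $x\in E$ and $0<r<\diam E$. It is \emph{uniformly rectifiable} (UR) if, in addition, each such $\Delta(x,r)$ has a subset of measure $\gtrsim r^n$ inside the image of an $n$-dimensional ball of radius $r$ under a Lipschitz map with uniformly bounded constant. The set $\om$ satisfies the \emph{corkscrew condition} with constant $M$ if, for all such $x$ and $r$, the set $B(x,r)\cap\om$ contains a ball of radius $r/M$.
\end{definition}

From now on $E$ is ADR and $\om$ satisfies the corkscrew condition. Implicit constants may always depend on $n$, $M$ and the ADR constant.

We use the standard dyadic cubes on $E$ \cite{Ch,DS}. For each $k\in\mathbb Z$ with $2^{-k}\le\diam E$ there is a Borel partition $\dd_k$ of $E$, and $\dd_{k+1}$ refines $\dd_k$. Each $Q\in\dd_k$ has a side length $\ell(Q):=2^{-k}$ and a center $x_Q$ with
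\[
\Delta(x_Q,a_0\ell(Q))\subset Q\subset B_Q:=B(x_Q,r_Q),\qquad r_Q:=a_1\ell(Q),
\]
where $0<a_0<1<a_1$ are fixed. Let $\dd$ be the collection of all cubes, and let $\dd_R$ consist of $R$ and its descendants. A family $\B\subset\dd$ is \emph{Carleson} if $\sum_{Q\in\B\cap\dd_R}\sigma(Q)\le C\sigma(R)$ for some $C$ and all $R\in\dd$.

\begin{definition}[Non-tangential maximal function]\label{nt.def}
For $\gamma>1$ and $x\in E$, let $\Gamma_\gamma(x):=\{X\in\om:|X-x|<\gamma\delta(X)\}$ and $N_*f(x)=N_*^\gamma f(x):=\sup_{\Gamma_\gamma(x)}|f|$.
\end{definition}

The aperture affects $\|N_*f\|_{L^p}$ only by a constant factor, by the usual argument of Fefferman and Stein. Indeed, suppose that $X\in\Gamma_{\gamma'}(x)$ and $|f(X)|>t$, and let $\hat x\in E$ be nearest to $X$. Then $N^\gamma_*f>t$ on $\Delta(\hat x,(\gamma-1)\delta(X))$, which fills a fixed proportion of $\Delta(x,(\gamma+\gamma')\delta(X))$. The maximal theorem gives $\sigma(\{N_*^{\gamma'}f>t\})\lesssim\sigma(\{N_*^\gamma f>t\})$. The dyadic cones of \cite{BT} lie between two cones $\Gamma_\gamma$. So, after changing $C_p$, we may use any fixed aperture in \eqref{hyp.eq}.

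Let $\hm^X$ and $G(\cdot,X)$ be the harmonic measure and the Green function of $\om$ with pole at $X$. Note that $\hm^X(E)\le1$. Since $E$ is ADR, all of its points are regular, and the following classical facts hold; see \cite{AG}, \cite[Chapter 6]{HKM} and \cite[Section 3]{HLMN}.

\begin{enumerate}
\item[$\bullet$] There is $\alpha>0$ such that, if $x\in E$, $0<r<\diam E$, and $v\ge0$ is harmonic in $B(x,r)\cap\om$ and vanishes continuously on $\Delta(x,r)$, then
\begin{equation}\label{holder.eq}
v(X)\lesssim\Big(\frac{|X-x|}r\Big)^\alpha\sup_{B(x,r)\cap\om}v,\qquad X\in B(x,r)\cap\om.
\end{equation}
This applies in particular to $v(X)=1-\hm^X(\Delta(x,r))$.

\item[$\bullet$] For $x\in E$, $r>0$ and $X\in\om$,
\begin{equation}\label{decay.eq}
\hm^X(\Delta(x,r))\le\min\big\{1,(r/|X-x|)^{n-1}\big\},
\end{equation}
because the right side is positive, superharmonic, and equal to $1$ on $\Delta(x,r)$.

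\item[$\bullet$] Extended by zero outside $\om$, the function $G(\cdot,X)$ is continuous on $\ree\setminus\{X\}$, and its distributional Laplacian there is $\hm^X$. Since it vanishes on $E$, Jensen's formula for subharmonic functions reads
\begin{equation}\label{jensen.eq}
\fint_{\partial B(x,r)}G(\cdot,X)=c_n\int_0^r\frac{\hm^X(\Delta(x,t))}{t^n}\,dt,\qquad x\in E,\quad 0<r<\delta(X).
\end{equation}
\end{enumerate}

We now turn to the geometric criterion. Given $\theta>0$, we say that $Q\in\dd$ is \emph{$\theta$-BAUP} if there is a union $\Sigma$ of hyperplanes such that $\dist(\cdot,\Sigma)\le\theta r_Q$ on $E\cap20B_Q$ and $\delta\le\theta r_Q$ on $\Sigma\cap20B_Q$.

\begin{theorem}[{\cite[Theorem I.2.18]{DS}; see \cite[Section 2]{HLMN} for the dyadic form}]\label{DS.thm}
Let $E$ be ADR. If for every $\theta>0$ the cubes that are not $\theta$-BAUP form a Carleson family, then $E$ is UR.
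\end{theorem}

The next notion is a variant of the ``other unilateral weak geometric lemma'' of \cite{DS}. It does not require $E$ to lie near the hyperplane.

\begin{definition}[Flat cubes]\label{flat.def}
Let $A\ge2$. A cube $Q$ is \emph{$A$-flat} if there is a hyperplane $P$ that meets $2B_Q$ and satisfies $\delta\le r_Q$ on $P\cap AB_Q$.
\end{definition}

\begin{lemma}\label{baup.lem}
If for every $A\ge2$ the cubes that are not $A$-flat form a Carleson family, then $E$ is UR.
\end{lemma}

\begin{proof}
Given $\theta$, fix $k\ge1$ with $3\cdot2^{-k}\le\theta$ and put $A:=41\cdot2^k$. For $Q\in\dd$, consider the cubes $Q'$ of side length $2^{-k}\ell(Q)$ that meet $20B_Q$. They cover $E\cap20B_Q$, and $20B_Q\subset AB_{Q'}$ for each of them. If they are all $A$-flat, the union of their hyperplanes shows that $Q$ is $\theta$-BAUP.

Thus to each $Q$ that is not $\theta$-BAUP we can assign a cube $Q'$ that is not $A$-flat, with $\sigma(Q')\approx_k\sigma(Q)$. This assignment has bounded multiplicity. If $Q\in\dd_R$, then $Q'$ descends from one of the boundedly many cubes of side length $\ell(R)$ that meet $21B_R$. So Theorem \ref{DS.thm} applies.
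\end{proof}

Finally, we recall a standard form of the John--Nirenberg lemma (cf.\ \cite{DS}).

\begin{lemma}\label{JN.lem}
Let $\B\subset\dd$ and $C_0<\infty$. Suppose that each $R\in\dd$ has a Borel subset $H$ with $\sigma(H)\ge\sigma(R)/2$ and
\[
\sum_{Q\in\B\cap\dd_R,\ Q\cap H\ne\emptyset}\sigma(Q)\le C_0\sigma(R).
\]
Then $\B$ is Carleson, with constant $2C_0$.
\end{lemma}

\begin{proof}
We may assume that $\B$ is finite, so that its best Carleson constant $m$ is finite. The maximal cubes of $\dd_R$ that miss $H$ are disjoint and have total measure at most $\sigma(R)/2$. Hence $m\le C_0+m/2$.
\end{proof}

\section{Two lemmas on the Green function}\label{green.sec}

The approximability assumption plays no role in this section. The first lemma produces the hyperplanes.

\begin{lemma}\label{plane.lem}
For $A\ge2$ and $\lambda\ge1$ there is $\kappa\in(0,1)$ such that the following holds. Let $Q\in\dd$ with $2Ar_Q<\diam E$. Let $g$ be continuous on $4AB_Q$, harmonic in $4AB_Q\cap\om$ and zero on $4AB_Q\setminus\om$. Suppose that $0\le g\le\lambda r_Q$, that $g(Z)\ge r_Q/\lambda$ for some $Z\in2B_Q$, and that
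\begin{equation}\label{small.eq}
\iint_{U_Q}g\,|\nabla^2g|^2\,dX\le\kappa r_Q^n,\qquad U_Q:=\{X\in2AB_Q\cap\om:\delta(X)>\kappa r_Q\}.
\end{equation}
Then $Q$ is $A$-flat.
\end{lemma}

\begin{proof}
Rescale so that $r_Q=1$, and put $t:=1/(32(n+1)\lambda)$.

Let $X\in AB_Q$ with $g(X)\ge t$. By \eqref{holder.eq}, applied with radius $2A$ at a point of $E$ nearest to $X$, we have $\delta(X)\ge c$ for some $c=c(A,\lambda)>0$. If $\kappa\le c/2$, then $B(X,c/2)\subset U_Q$, and $g\gtrsim t$ on this ball by Harnack's inequality. The mean value property of $\nabla^2g$ and \eqref{small.eq} give $|\nabla^2g(X)|^2\lesssim t^{-1}c^{-n-1}\kappa$. We may therefore fix $\kappa$ so small that
\[
|\nabla^2g|\le t/(2A^2)\quad\text{on }AB_Q\cap\{g\ge t\}.
\]
Let $h(X):=g(Z)+\nabla g(Z)\cdot(X-Z)$. By Taylor's formula, if $X\in AB_Q$ and $g\ge t$ on the segment $[Z,X]$, then
\begin{equation}\label{taylor.eq}
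|g(X)-h(X)|\le t\quad\text{and}\quad|\nabla g(X)-\nabla h|\le t.
\end{equation}
In particular, if a segment in $AB_Q$ starting from $Z$ reaches $\{g=t\}$, then $h\le2t$ at the first point where it does so.

We claim that $P:=\{h=3t\}$ is the required hyperplane. Since $g(x_Q)=0$, the segment $[Z,x_Q]$ reaches $\{g=t\}$. Along it, $h$ drops from $h(Z)\ge1/\lambda$ to at most $2t$. Hence $|\nabla h|\ge1/(4\lambda)$, and $P$ is a hyperplane that meets $2B_Q$.

Now let $X\in P\cap AB_Q$. Then $h\ge3t$ on $[Z,X]$, so this segment does not reach $\{g=t\}$. By \eqref{taylor.eq}, we get $0<g(X)\le4t$ and $|\nabla g(X)|\ge1/(8\lambda)$. The gradient estimate for the non-negative harmonic function $g$ in $B(X,\delta(X))$ yields
\[
\delta(X)\le(n+1)\frac{g(X)}{|\nabla g(X)|}\le32(n+1)\lambda t=1.\qedhere
\]
\end{proof}

The second lemma says that most cubes are flat as long as the density of a fixed harmonic measure is bounded above and below.

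\begin{lemma}\label{pack.lem}
Let $A\ge2$ and $c_0,\eta,\Lambda>0$. Let $S\in\dd$ and $X_S\in\om$ satisfy $c_0\ell(S)\le\delta(X_S)<\ell(S)$. Put $\mu:=\sigma(S)\hm^{X_S}$ and
\[
K_S:=\{x\in S:\mu(\Delta(x,r))\le\Lambda r^n\text{ for all }r>0\}.
\]
Let $\B_S$ consist of the cubes $Q\in\dd_S$ that meet $K_S$, satisfy $\mu(Q)\ge\eta\sigma(Q)$, and are not $A$-flat. Then
\[
\sum_{Q\in\B_S}\sigma(Q)\lesssim\sigma(S),
\]
with a constant that depends also on $A$, $c_0$, $\eta$ and $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $K_S\neq\emptyset$. Put
\[
\rho:=\delta(X_S),\qquad g:=\sigma(S)G(\cdot,X_S),\qquad d:=\dist(\cdot,K_S)\ge\delta.
\]
If $x\in K_S$ and $0<r:=|X-x|<\rho/2$, then subharmonicity and \eqref{jensen.eq} give $g(X)\le2^{n+1}\fint_{B(x,2r)}g\lesssim\Lambda r$. Thus
\begin{equation}\label{upper.eq}
g\lesssim d\quad\text{on }\{d<\rho/2\}.
\end{equation}

The cubes of $\dd_S$ with $r_Q>\rho/(50A)$ belong to boundedly many generations, so we may discard them. Let $Q\in\B_S$ be any other cube. On $4AB_Q$ we have $d<5Ar_Q\le\rho/10$. So this ball does not contain the pole, and $g\lesssim r_Q$ on it. Since $\mu(Q)\ge\eta\sigma(Q)$, formula \eqref{jensen.eq} with $x=x_Q$ and $r=\frac32r_Q$ gives a point $Z\in2B_Q$ with $g(Z)\gtrsim r_Q$. Hence Lemma \ref{plane.lem} applies with $\lambda\approx1$. As $Q$ is not $A$-flat, \eqref{small.eq} must fail.

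The sets $U_Q$ have bounded overlap, because $\delta\approx r_Q$ on $U_Q\subset2AB_Q$. They lie in
\[
W:=\{X\in\om:\ \beta d(X)<\delta(X),\ d(X)<\rho/8\},\qquad\beta:=\kappa/(5A).
\]
It is therefore enough to prove that
\begin{equation}\label{square.eq}
\iint_Wg\,|\nabla^2g|^2\,dX\lesssim\sigma(S).
\end{equation}

Let $\chi$ equal $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and be linear in between. For $s>0$, define on $\om$ the Lipschitz cutoff
\[
\psi:=\chi\Big(\frac{\delta}{\beta(d+s)}\Big)\,\chi\Big(\frac{\rho}{8d}\Big).
\]
It increases to $1$ on $W$ as $s\downarrow0$. Its support is a compact subset of $\om$, on which $\delta\approx d+s$ and $d\le\rho/4$. For $X\in\supp\psi$, the function $g$ is non-negative and harmonic in $B(X,\delta(X))$. So interior estimates and \eqref{upper.eq} give $\delta|\nabla g|+\delta^2|\nabla^2g|\lesssim g\lesssim\delta$ at $X$. Hence, on $\supp\psi$, the vector field
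\[
\Phi:=g\,\nabla|\nabla g|^2-|\nabla g|^2\,\nabla g\qquad\text{satisfies}\qquad|\Phi|\lesssim1,\quad\dv\Phi=2g|\nabla^2g|^2.
\]
Moreover, $|\nabla\psi|\lesssim1/\delta$, and $\nabla\psi$ vanishes a.e.\ outside $T:=T_1\cup T_2$, where
\[
T_1:=\supp\psi\cap\{\delta\le\beta(d+s)\},\qquad T_2:=\supp\psi\cap\{d\ge\rho/8\}.
\]
We integrate by parts, and then use $\sigma(B(X,2\delta(X)))\gtrsim\delta(X)^n$ and Fubini's theorem:
\[
2\iint\psi\,g|\nabla^2g|^2\,dX=-\iint\nabla\psi\cdot\Phi\,dX\lesssim\iint_T\frac{dX}{\delta}\lesssim\int_E\iint_{T\cap\Gamma_2(y)}\frac{dX}{\delta^{n+1}}\,d\sigma(y).
\]
If $X\in T_1\cap\Gamma_2(y)$, then $|X-y|<2\delta(X)\le(d(X)+s)/2$, so $\delta(X)\approx d(y)+s$. If $X\in T_2$, then $\delta(X)\approx\rho$. Thus $T\cap\Gamma_2(y)$ involves only boundedly many dyadic scales of $\delta$, and the inner integral is $\lesssim1$. It vanishes unless $d(y)<\rho$, and such points $y$ form a set of measure $\lesssim\sigma(S)$. Letting $s\downarrow0$ gives \eqref{square.eq}.
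\end{proof}

\section{Low density cubes and the proof of Theorem \ref{flat.thm}}

Let $\tau>0$ be small. For $S\in\dd$, let $X_S$ be the center of a ball of radius $\tau\ell(S)/M$ in $B(x_S,\tau\ell(S))\cap\om$, and let $y_S\in E$ be a point nearest to $X_S$. Put
\begin{gather*}
Y_S:=y_S+\tau(X_S-y_S),\qquad D_S:=\Delta\big(y_S,\delta(X_S)/10\big),\\
V_S:=B\big(X_S,(1-\tau/2)\delta(X_S)\big).
\end{gather*}
By \eqref{holder.eq} and \eqref{decay.eq}, we can fix $\tau$ so small that $D_S\subset S$ and
\begin{equation}\label{points.eq}
\hm^{X_S}(S)\ge\tfrac9{10},\qquad\hm^{Y_S}(D_S)\ge\tfrac9{10},\qquad\hm^{X_S}(D_S)\le\tfrac1{10}.
\end{equation}
By Harnack's inequality in $B(X_S,\delta(X_S))$, we can then fix $\eta\in(0,\frac1{10}]$, depending only on $n$ and $\tau$, so that
\begin{equation}\label{harnack.eq}
\eta\,\hm^{Y_S}\le\tfrac1{10}\,\hm^{X_S}.
\end{equation}
On $V_S$ we have $\delta\approx\ell(S)$ and $|\cdot-x_S|\lesssim\ell(S)$. Hence the balls $V_S$ have bounded overlap, and we can fix the aperture $\gamma$ so that $V_S\subset\Gamma_\gamma(x)$ for all $S\in\dd$ and $x\in S$.

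\begin{definition}[Low density cubes, cf.\ \cite{GMT}]
For $S\in\dd$, let $\LD(S)$ be the family of maximal cubes $Q\in\dd_S$ such that $\hm^{X_S}(Q)<\eta\,\sigma(Q)/\sigma(S)$, and let $L_S$ be their union.
\end{definition}

These cubes are disjoint, and $S\notin\LD(S)$ by \eqref{points.eq}. Summing over them gives $\hm^{X_S}(L_S)\le\eta$. So, by \eqref{harnack.eq},
\begin{equation}\label{LS.eq}
\hm^{X_S}(L_S)\le\tfrac1{10},\qquad\hm^{Y_S}(L_S)\le\tfrac1{10}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{flat.thm}]
Fix $A\ge2$ and $R\in\dd$. We verify the hypothesis of Lemma \ref{JN.lem} for the cubes that are not $A$-flat. Constants may depend on $p$, $C_p$ and $C_\eps$, but not on $R$.

Let $\F$ be the smallest family that contains $R$ and contains $\LD(S)$ whenever it contains $S$. Given two distinct cubes of $\F$ that intersect, the smaller one lies in a low density cube of the larger one. Hence the sets $S\setminus L_S$, $S\in\F$, are pairwise disjoint. Define
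\[
F:=\bigcup_{S\in\F}(D_S\setminus L_S),\qquad u(X):=\hm^X(F).
\]
For $S\in\F$, the set $F$ contains $D_S\setminus L_S$ and misses $S\setminus(D_S\cup L_S)$. By \eqref{points.eq} and \eqref{LS.eq},
\begin{equation}\label{osc.eq}
u(Y_S)\ge\tfrac8{10}\quad\text{and}\quad u(X_S)\le\tfrac3{10}\qquad\text{for every }S\in\F.
\end{equation}

If $X\in\Gamma_\gamma(y)$, then $|y-x_R|\le(1+\gamma)|X-x_R|$. Since $F\subset R$, \eqref{decay.eq} gives $N_*u(y)\lesssim(1+|y-x_R|/r_R)^{1-n}$. As $p(n-1)>n$, summation over dyadic annuli yields
\[
\|N_*u\|_{L^p(\sigma)}\lesssim\sigma(R)^{1/p}.
\]
Let $\varphi$ be given by \eqref{hyp.eq}. By Chebyshev's inequality, we can fix $\eps$, independently of $R$, so that
\[
H_0:=\{x\in R:N_*(u-\varphi)(x)\le\tfrac1{10}\}\quad\text{satisfies}\quad\sigma(H_0)\ge\tfrac34\sigma(R).
\]

Let $\F_0$ consist of the cubes of $\F$ that meet $H_0$, and let $S\in\F_0$. Then $|u-\varphi|\le\frac1{10}$ on $V_S$. Since $|\nabla u|\lesssim1/\ell(S)$ on $V_S$, it follows from \eqref{osc.eq} that $\varphi\ge\frac6{10}$ and $\varphi\le\frac5{10}$ on two balls in $V_S$ of radius $\approx\ell(S)$, centered at $Y_S$ and $X_S$ respectively. The Poincar\'e inequality for $BV$ functions on the ball $V_S$ gives $\iint_{V_S}|\nabla\varphi|\gtrsim\sigma(S)$. The balls $V_S$ have bounded overlap and lie in $B(x,C\ell(R))$ for every $x\in R$. So, by \eqref{hyp.eq},
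\begin{equation}\label{tops.eq}
\sum_{S\in\F_0}\sigma(S)\lesssim\sigma(R)\inf_R\C(\nabla\varphi)\le\sigma(R)^{1-1/p}\,\|\C(\nabla\varphi)\|_{L^p(\sigma)}\lesssim\sigma(R).
\end{equation}

Now let $K_S$ and $\B_S$ be as in Lemma \ref{pack.lem}, with $c_0=\tau/M$. The measure $\sigma(S)\hm^{X_S}$ has mass at most $\sigma(S)$, so the Vitali covering lemma gives $\sigma(S\setminus K_S)\lesssim\sigma(S)/\Lambda$. By \eqref{tops.eq}, we can fix $\Lambda$, independently of $R$, so that
\[
H:=H_0\setminus\bigcup_{S\in\F_0}(S\setminus K_S)\quad\text{satisfies}\quad\sigma(H)\ge\tfrac12\sigma(R).
\]

Suppose that $Q\in\dd_R$ meets $H$ and is not $A$-flat. Let $S$ be the smallest cube of $\F$ with $Q\in\dd_S$. Then $S\in\F_0$, and so $Q\cap H\subset K_S$. By the minimality of $S$, we also have $\sigma(S)\hm^{X_S}(Q)\ge\eta\sigma(Q)$. Thus $Q\in\B_S$. By Lemma \ref{pack.lem} and \eqref{tops.eq}, the sum of $\sigma(Q)$ over all such $Q$ is at most
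\[
\sum_{S\in\F_0}\sum_{Q\in\B_S}\sigma(Q)\lesssim\sum_{S\in\F_0}\sigma(S)\lesssim\sigma(R).
\]
Lemma \ref{JN.lem} now gives Theorem \ref{flat.thm}, and Theorem \ref{main.thm} follows by Lemma \ref{baup.lem}.
\end{proof}

\begin{remark}
As in \cite{BT}, only one value of $\eps$ is used. The argument also recovers both converse implications of \cite[Theorem 1.1]{GMT} for $n\ge2$. If bounded harmonic functions are $\eps$-approximable in $L^\infty$, take $H_0=R$. If they satisfy the Carleson measure estimate for $|\nabla u|^2\delta\,dX$, take $H_0=R$ again and note that \eqref{osc.eq} implies $\iint_{V_S}|\nabla u|^2\delta\,dX\gtrsim\sigma(S)$. In both cases $\sum_{S\in\F}\sigma(S)\lesssim\sigma(R)$, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{BHHW}

\bibitem[AG]{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[Az]{Az} J. Azzam, \emph{Harmonic measure and the analyst's traveling salesman theorem}, arXiv:1905.09057.

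\bibitem[AGMT]{AGMT} J. Azzam, J. Garnett, M. Mourgoglou and X. Tolsa, \emph{Uniform rectifiability, elliptic measure, square functions, and $\eps$-approximability via an ACF monotonicity formula}, Int. Math. Res. Not. (2023); arXiv:1612.02650.

\bibitem[BHHW]{BHHW} S. Bortz, P. Hidalgo-Palencia, S. Hofmann and J. Warta, \emph{Parabolic uniform rectifiability is characterized by Carleson measure estimates for bounded caloric functions}, arXiv:2609.15374.

\bibitem[BT]{BT} S. Bortz and O. Tapiola, \emph{$\eps$-approximability of harmonic functions in $L^p$ implies uniform rectifiability}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2107--2121.

\bibitem[CD]{CD} M. Cao and B. Du, \emph{Uniform rectifiability, Carleson measure estimates, and $\eps$-approximation in the Heisenberg group}, arXiv:2612.48081.

\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia and J. M. Martell, \emph{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}, Math. Ann. (2024); arXiv:2202.06363.

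\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[D]{D} B. E. J. Dahlberg, \emph{Approximation of harmonic functions}, Ann. Inst. Fourier \textbf{30} (1980), 97--107.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on Uniformly Rectifiable Sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[G1]{G} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[G2]{G2} J. Garnett, \emph{Carleson measure estimates and $\eps$-approximation of bounded harmonic functions, without Ahlfors regularity assumptions}, arXiv:2006.10682.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou and X. Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\eps$-approximability of bounded harmonic functions}, Duke Math. J. \textbf{167} (2018), 1473--1524.

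\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J. M. Martell and K. Nystr\"om, \emph{The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability}, Anal. PDE \textbf{10} (2017), 513--558.

\bibitem[HMM]{HMM} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[HT]{HT} S. Hofmann and O. Tapiola, \emph{Uniform rectifiability and $\eps$-approximability of harmonic functions in $L^p$}, Ann. Inst. Fourier \textbf{70} (2020), 1595--1638.

\bibitem[HR]{HR} T. Hyt\"onen and A. Ros\'en, \emph{Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations}, J. Eur. Math. Soc. \textbf{20} (2018), 1819--1850.

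\bibitem[KKPT]{KKPT} C. Kenig, B. Kirchheim, J. Pipher and T. Toro, \emph{Square functions and the $A_\infty$ property of elliptic measures}, J. Geom. Anal. \textbf{26} (2016), 2383--2410.

\bibitem[LV]{LV} J. L. Lewis and A. L. Vogel, \emph{Symmetry theorems and uniform rectifiability}, Bound. Value Probl. (2007), Art. ID 30190.

\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. \textbf{213} (2014), 237--321.

\bibitem[V]{V} N. Th. Varopoulos, \emph{A remark on functions of bounded mean oscillation and bounded harmonic functions}, Pacific J. Math. \textbf{74} (1978), 257--259.

\end{thebibliography}

\end{document}
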